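\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
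\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\rgamma}{\mathsf{R}\Gamma}

\begin{document}

\title[Euler systems and the structure of Selmer groups]{On higher rank Euler systems and the Galois structure of Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a totally real field $K$, Burns and Sano have constructed an Euler system of rank $[K:\QQ]$ that interpolates values of the Dedekind zeta function. They proved that it determines the higher Fitting ideals of certain components of class groups, at which there are no trivial zeros. We remove the restrictions on the component and on the extension. To do so we divide the Kolyvagin derivatives attached to principal primes by powers of a cyclotomic parameter. The resulting elements generate every higher Fitting ideal of the Selmer group of $\GG_m$ over the full group ring, and they also give a presentation matrix of this group. The Euler system therefore determines the $p$-parts of Selmer groups and class groups up to isomorphism of Galois modules.
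\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and results}

Let $K$ be a totally real field of degree $r$, let $\cK$ be its maximal totally real abelian extension, and let $p$ be an odd prime. When $p$ is unramified in $K$, Burns and Sano \cite[Th.~5.2]{BS} use the Deligne-Ribet $p$-adic $L$-function to construct an Euler system $c$ of rank $r$ for $(\ZZ_p(1),\cK)$. Its cyclotomic twists interpolate the Dedekind zeta function at the positive even integers, and it controls Selmer groups of $\GG_m$.

The second property is summarized in \cite[Th.~1(ii)]{BS} as a statement about all higher Fitting ideals, but the precise result is more limited. For a general finite extension $E$ of $K$ in $\cK$, it gives only the first Fitting ideal that can be non-zero. The others are obtained for modules $(\Cl_E/p^n)_\chi$, under two conditions. The field $E$ must contain the Hilbert $p$-class field of $K$. The character $\chi$, which has order prime to $p$, must be non-trivial on the decomposition group of each prime that divides $p$ or ramifies in $E$. In particular, no $p$-extension of $K$ is covered.

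The second condition reflects a real obstruction. We show in Proposition \ref{obstruction} that \emph{all} Kolyvagin derivatives of $c$ over $E$ can vanish, and that this already happens for real quadratic fields in which $p$ splits.

We overcome this by introducing \emph{divided derivatives}. Replace $E$ by a suitable extension $F$, and let $\gamma$ generate the Galois group of the cyclotomic $\ZZ_p$-extension of $F$. Take $\nu$ Kolyvagin primes that are principal in the ring of $S$-integers of $F$, and form the Kolyvagin derivative over a higher layer of the tower. After a correction by residue symbols of the generators, suitable values of this derivative are divisible by $(\gamma-1)^\nu$. The quotients are the divided derivatives of order $\nu$ (Definition \ref{divided}). The conditions imposed on the auxiliary primes involve only their splitting, their generators and power residue symbols.

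We write $\Sel(E)$ for the $p$-completion of the Selmer group of $\GG_m$ over $E$ that occurs in \cite[Th.~5.2(ii)]{BS}.

\begin{introtheorem}[Theorems \ref{fitting} and \ref{presentation}, Corollary \ref{structure}]\label{th1}
Let $K$ be a totally real field of degree $r$ and $p$ any odd prime. There is an Euler system $c$ of rank $r$ for $(\ZZ_p(1),\cK)$ with the following properties. Here $E$ is any finite extension of $K$ in $\cK$, and $n\ge1$.
\begin{itemize}
\item[(i)] If $p$ is unramified in $K$, then $c$ is the system of Burns and Sano, and so has the interpolation property of \cite[Th.~5.2(i)]{BS}.
\item[(ii)] For every $\nu\ge0$, the ideal $\Fitt^{r+\nu}(\Sel(E)/p^n)$ of $(\ZZ/p^n)[\Gal(E/K)]$ is generated by the divided derivatives of $c$ of order $\nu$.
\item[(iii)] The module $\Sel(E)/p^n$ has an explicit presentation matrix whose entries are divided derivatives of $c$. The divided derivatives determine each of $\Sel(E)$, $\ZZ_p\otimes\Cl_E$ and $\ZZ_p\otimes\cO_E^\times$ up to isomorphism of $\ZZ_p[\Gal(E/K)]$-modules.
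\end{itemize}
\end{introtheorem}

Claim (ii) establishes \cite[Th.~1(ii)]{BS} in full and by an explicit formula. Claim (iii) goes further, since a module over a $p$-adic group ring is not in general determined by its Fitting ideals (Remark \ref{finer}). We also obtain all higher Fitting ideals over the equivariant Iwasawa algebra, with no hypothesis on $\mu$-invariants, and hence those of $H^2(\cO_{E,S},\ZZ_p(1-j))$ for every even $j$ (Corollary \ref{iwasawa}).

Our proofs do not use that $K$ is totally real, and give the following.

\begin{introtheorem}\label{th2}
Let $K$ be any number field, with $r$ archimedean places, and let $\cK$ be as in Hypothesis \ref{hypK}. Then claims (ii) and (iii) of Theorem \ref{th1} hold for every Euler system that comes from a basis of the module of vertical determinantal systems for $(\ZZ_p(1),\cK)$.
\end{introtheorem}

Results of this kind go back to Kolyvagin \cite{Ko}. Higher Fitting ideals have since been studied by Kurihara \cite{Ku}, Ohshita \cite{Oh}, Burns and Sano \cite{BS0}, Burns, Sakamoto and Sano \cite{BSS} and Sakamoto \cite{Sa}, who work with components for suitable non-trivial characters. Bullach and Burns \cite{BB} have weakened the hypotheses under which Euler systems bound determinants of Selmer complexes. Atsuta \cite{At} has recently refined the interpolation property of \cite{BS}. He treats only the initial Fitting ideal, because the existing theory excludes the trivial character \cite[Rem.~1.4(2)]{At}. Burns, Kurihara and Sano \cite{BKS} do describe certain relative higher Fitting ideals over the full group ring, assuming the equivariant Tamagawa number conjecture, but they use Rubin-Stark elements of ranks greater than $r$.

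Several of our tools come from earlier work. Proposition \ref{formula} is a version of the determinant computations of \cite[\S5]{BKS} and \cite[\S4]{BS0}. The correction in \eqref{corrected} extends that of Mazur and Rubin \cite[App.~A]{MR} by diagonal terms, which are analogues of the spin of a prime ideal \cite{FIMR}. Division by $\gamma-1$ at a trivial zero was used by Solomon \cite{So} for cyclotomic units. The new point is to apply such a division to the derivatives at principal primes. Classes of primes fill out only the class group inside $H^2(\cO_{F_m,S},\mu_{p^n})$, but after division by $\gamma-1$ they fill out the whole group.

We add nothing to the interpolation property itself, and we do not treat $p=2$ or fields that contain $\mu_p$.

In \S\ref{sec2} we express Selmer groups and Euler systems in terms of matrices. In \S\ref{sec3} we compute Kolyvagin derivatives as determinants, and in \S\ref{sec4} we show that the entries of these determinants can be prescribed. The main results are proved in \S\ref{sec5} and \S\ref{sec6}.

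\subsection{Notation and conventions}

From now on $K$ is a number field, $S_\infty$ is its set of archimedean places, $r:=\#S_\infty$, and $p$ is an odd prime. For an ideal $\mathfrak a$ of $\cO_K$, let $K(\mathfrak a)$ be the maximal $p$-extension of $K$ in the ray class field modulo $\mathfrak a$. For a number field $E$, let $E_\infty$ be its cyclotomic $\ZZ_p$-extension and $E_m$ the layer of degree $p^m$. We fix an abelian extension $\cK/K$ as follows.

\begin{hypothesis}\label{hypK}
All archimedean places split completely in $\cK$, and $\mu_p\not\subset\cK$. The field $\cK$ contains $K_\infty$, and it contains $K(\mathfrak a)$ for all $\mathfrak a$ prime to $p$.
\end{hypothesis}

This holds in the setting of Theorem \ref{th1}. Let $\Omega$ be the set of finite extensions of $K$ in $\cK$. For $E\in\Omega$ let $S(E)$ be the set of places of $K$ that are archimedean, $p$-adic or ramified in $E$. We fix $n\ge1$ and set
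\[ \cG_E:=\Gal(E/K),\qquad R_E:=(\ZZ/p^n)[\cG_E].\]
The ring $R_E$ is a finite product of local self-injective rings. For an $R_E$-module $V$ we set $V^*:=\Hom_{R_E}(V,R_E)$.

Matrices act on column vectors. We write $(A\mid U)$ for $A$ with the columns of $U$ appended, and $(a;\phi_1,\dots,\phi_e)$ for $a$ with the rows $\phi_i$ appended. We set $[\nu]:=\{1,\dots,\nu\}$. Local reciprocity maps send uniformizers to arithmetic Frobenius elements.

\section{Selmer groups and determinantal Euler systems}\label{sec2}

\subsection{Selmer groups}

Set $\cH:=\Hom(\cK^\times,\ZZ/p^n)$. For $E\in\Omega$, each $f\in\cH$ gives an $R_E$-linear map
\[ f_E:E^\times/p^n\to R_E,\qquad x\mapsto\sum_{g\in\cG_E}f(gx)g^{-1}.\]
Since $\mu_p\not\subset\cK$, the group $E^\times/p^n$ is the group of $\Gal(\cK/E)$-invariants of $\cK^\times/p^n$. By self-injectivity, every linear map from a submodule of $E^\times/p^n$ to $R_E$ is therefore the restriction of some $f_E$.

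Let $\Sigma\supset S_\infty$ be a finite set of places of $K$. Following \cite[\S2.1]{BKS}, set
\[ \Sel_\Sigma(E):=\ZZ_p\otimes\coker\Big(\prod_{w}\ZZ\to\Hom(E^\times,\ZZ)\Big),\]
where $w$ runs over the places of $E$ not above $\Sigma$ and the map is given by the valuations. We let $\cG_E$ act by $(gf)(x)=f(gx)$. Thus $\Sel(E)=\Sel_{S(E)}(E)$ is the module $\mathcal S_{S(E)}(\GG_{m/E})_p^\#$ of \cite{BS}. There is an exact sequence \cite[Prop.~2.2]{BKS}
\begin{equation}\label{selseq}
0\to\Hom(\Cl(\cO_{E,\Sigma}),\QQ_p/\ZZ_p)\to\Sel_\Sigma(E)\to\Hom(\cO_{E,\Sigma}^\times,\ZZ_p)\to0.
\end{equation}

Let $V_{E,\Sigma}\subset E^\times/p^n$ consist of the classes whose valuations outside $\Sigma$ vanish modulo $p^n$. The group $E^\times$ is the product of a free abelian group and a finite group of order prime to $p$. Hence $f\mapsto f_E$ identifies
\begin{equation}\label{dual}
\Sel_\Sigma(E)/p^n=\Hom(V_{E,\Sigma},\ZZ/p^n)=V_{E,\Sigma}^*.
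\end{equation}
If $E\subset E'$ and $\Sigma\supset S(E')$, then $V_{E,\Sigma}=V_{E',\Sigma}^{\Gal(E'/E)}$. Dually,
\begin{equation}\label{descent}
\Sel_\Sigma(E)/p^n=R_E\otimes_{R_{E'}}\Sel_\Sigma(E')/p^n.
\end{equation}

\subsection{Matrices}

\begin{lemma}\label{linear}
Let $a$ be a matrix over $R_E$ with $e\ge0$ more columns than rows, and let $V$ be a module identified with $\ker a$.
\begin{itemize}
\item[(i)] Each element of $V^*$ is given by a row, which is unique modulo the rows of $a$. Thus the transpose of $a$ presents $V^*$.
\item[(ii)] Up to a unit, the form $(\phi_1,\dots,\phi_e)\mapsto\det(a;\phi_1,\dots,\phi_e)$ on $V^*$ depends only on $V$ and $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) follows from self-injectivity. For (ii), work over a local factor of $R_E$. Every presentation of $V^*$ is isomorphic, compatibly with the maps to $V^*$, to the direct sum of a fixed minimal presentation, an identity map and some zero relations. The number of zero relations is determined by $e$. If it is positive, the form vanishes. Otherwise the form is a unit multiple of that of the minimal presentation.
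\end{proof}

For $L\in\Omega$ set $\Lambda_L:=\ZZ_p[[\Gal(L_\infty/K)]]$. Let $\Lambda_L^\#$ be $\Lambda_L$, with each element of the absolute Galois group of $K$ acting by the inverse of its image. Let $X_{E,\Sigma}$ be the group of formal sums, with coefficient sum zero, of the \emph{finite} places of $E$ above $\Sigma$.

\begin{lemma}\label{complex}
Let $L\in\Omega$, let $\Sigma\supset S(L)$ be finite, and let $E\in\Omega$ be contained in $L_\infty$.
\begin{itemize}
\item[(i)] The complex $C_\Sigma:=\rgamma(\cO_{K,\Sigma},\Lambda_L^\#(1))$ is represented by a matrix $A:\Lambda_L^{d+r}\to\Lambda_L^d$, in degrees one and two.
\item[(ii)] The image $A_E$ of $A$ over $R_E$ has kernel $V_{E,\Sigma}$. Its cokernel is $H^2(\cO_{E,\Sigma},\mu_{p^n})$, and the local invariants give an exact sequence
\[0\to\Cl(\cO_{E,\Sigma})/p^n\to\coker A_E\to X_{E,\Sigma}/p^n\to0.\]
\item[(iii)] For each $f\in\cH$ there is a row over $\Lambda_L/p^n$ that induces $f_E$ on $V_{E,\Sigma}$ for all such $E$.
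\item[(iv)] Let $\Sigma'$ be obtained by adding to $\Sigma$ a set of $\nu$ primes that split completely in $E$, and choose primes $\fq_1,\dots,\fq_\nu$ of $E$ above them. Let $U$ be any matrix whose $j$-th column represents the class of $\fq_j$ in $\coker A_E$. Then (ii) extends to an identification $V_{E,\Sigma'}=\ker(A_E\mid U)$ in which the $(d+r+j)$-th coordinate is $(\ord_{\fq_j})_E$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex is perfect and commutes with base change \cite[Prop.~1.6.5]{FK}. Over each residue field of $\Lambda_L$ it is acyclic outside degrees one and two, since $p$ is odd and $\mu_p\not\subset\cK$. As the archimedean places split, Tate's Euler characteristic formula shows that $\dim H^1-\dim H^2=r$ over each such field. This proves (i). Claim (ii) follows from Shapiro's lemma, the Kummer sequence and class field theory.

For $E\subset E'$, the inclusion $V_{E,\Sigma}\subset V_{E',\Sigma}$ is induced by the map $R_E\to R_{E'}$ given by the norm element of $\Gal(E'/E)$. So a row that induces $f_{E'}$ projects to a row that induces $f_E$. The rows inducing $f_E$ form a non-empty finite set, and (iii) follows by passing to the limit.

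For any finite $\Sigma'\supset\Sigma$, localization gives an exact triangle
\begin{equation}\label{localization}
\bigoplus_{v\in\Sigma'\setminus\Sigma}\big[\Lambda_L\xrightarrow{1-\Fr_v^{-1}}\Lambda_L\big]\to C_\Sigma\to C_{\Sigma'}\to,
\end{equation}
where the first complex lies in degrees two and three. In the situation of (iv) its differential vanishes over $R_E$, and the first arrow induces the class map on $H^2$. Up to homotopy this arrow is given by any lift $U$. Taking the cone gives (iv), if the sign of the first map in (ii) is suitably normalized.
\end{proof}

\subsection{Euler systems}

Let $c=(c_E)_{E\in\Omega}$ be an Euler system of rank $r$ for $(\ZZ_p(1),\cK)$. By the definition of the exterior power bidual, $c_E$ is an alternating $r$-linear form on the $\ZZ_p[\cG_E]$-dual of $\ZZ_p\otimes\cO_{E,S(E)}^\times$. The latter group is $\ZZ_p$-free, so we can reduce the form modulo $p^n$ and evaluate it on maps $f_E$. For $\bff=(f_1,\dots,f_r)\in\cH^r$ and finite $\Sigma\supset S(E)$, set
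\[ c_{E,\Sigma}(\bff):=\prod_{v\in\Sigma\setminus S(E)}(1-\Fr_v^{-1})\cdot c_E(f_{1,E},\dots,f_{r,E})\in R_E.\]
The distribution relations show that $c_{E',\Sigma}(\bff)$ projects to $c_{E,\Sigma}(\bff)$ whenever $E\subset E'$ and $\Sigma\supset S(E')$.

\begin{definition}\label{detdef}
We call $c$ \emph{determinantal} if for all $L$, $\Sigma$ and $A$ as in Lemma \ref{complex} there is a unit $u\in\Lambda_L^\times$ with the following property. For all $n$, all $\bff$ and all $E\in\Omega$ contained in $L_\infty$, the element $c_{E,\Sigma}(\bff)$ is the image in $R_E$ of $u\det(A;\phi_1,\dots,\phi_r)$, where $\phi_i$ is a row that induces $f_i$.
\end{definition}

\begin{lemma}\label{exist}
The Euler system attached to a basis of the module ${\rm VS}(\ZZ_p(1),\cK)$ of vertical determinantal systems is determinantal. In particular, determinantal systems exist, and the system of \cite[Th.~5.2]{BS} is one.
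\end{lemma}

\begin{proof}
We recall the construction of \cite[\S2]{BS0}. The module ${\rm VS}(\ZZ_p(1),\cK)$ is free of rank one over $\ZZ_p[[\Gal(\cK/K)]]$. By Artin-Verdier duality, a basis of it gives a basis of $\det^{-1}(C_{S(L)})$ for each $L$, that is, a unit multiple of the standard basis attached to $A$. Up to a sign independent of the layer, the Euler system over $L_\infty$ is obtained from this basis by contraction with the rows of $A$. This is the required formula for $\Sigma=S(L)$.

By \eqref{localization}, enlarging $\Sigma$ replaces $A$ by a block triangular matrix with additional diagonal entries $\pm(1-\Fr_v^{-1})$. This gives the general case. Finally, the system of \cite{BS} is defined in \cite[\S5.2]{BS} as the image of a basis.
\end{proof}

\emph{In the rest of the article $c$ is any determinantal Euler system.} By Lemma \ref{exist}, Theorems \ref{th1} and \ref{th2} will follow from the results of \S\ref{sec5} and \S\ref{sec6}.

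\section{Kolyvagin derivatives}\label{sec3}

\subsection{The derivative formula}\label{setup}

Fix an ideal $\ff$ of $\cO_K$ prime to $p$, a field $F\in\Omega$ containing $K(\ff)$, and a finite set $S\supset S(F)$ containing the prime divisors of $\ff$. The choice $\ff=(1)$ suffices until \S\ref{sec6}. Let $\cU_\ff$ be the group of units of $K$ congruent to $1$ modulo $\ff$. Fix $m\ge0$ and set $R:=R_{F_m}$.

A prime $\fl\notin S$ is a \emph{Kolyvagin prime} if it splits completely in $F_m(\mu_{p^n},\cU_\ff^{1/p^n})$. The group $\Gal(K(\ff\fl)/K(\ff))$ is the $p$-part of the quotient of $(\cO_K/\fl)^\times$ by the image of $\cU_\ff$. So in this case there is a unique subextension $M_\fl/K(\ff)$ of degree $p^n$. It is cyclic and totally ramified above $\fl$.

\begin{definition}
A \emph{Kolyvagin datum} of length $\nu$ consists of distinct Kolyvagin primes $\fl_1,\dots,\fl_\nu$ and, for each $j$, a prime $\lambda_j$ of $F_m$ above $\fl_j$, a generator $\sigma_j$ of $\Gal(M_{\fl_j}/K(\ff))$ and an element $s_j\in R$.
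\end{definition}

Fix such a datum. For $J\subset[\nu]$ set
\[ L_J:=F_m\prod_{j\in J}M_{\fl_j},\qquad \Sigma_J:=S\cup\{\fl_j:j\in J\},\]
and put $\Sigma:=\Sigma_{[\nu]}$. Then $\Gal(L_J/F_m)$ is the direct product of the inertia groups $\langle\sigma_j\rangle$ for $j\in J$. Let $\psi_j:\Gal(L_{\{j\}}/F_m)\to\ZZ/p^n$ send $\sigma_j$ to $1$. Define $R$-linear maps $F_m^\times/p^n\to R$ by
\[ o_j(x):=\sum_{g\in\cG_{F_m}}\ord_{\lambda_j}(gx)g^{-1},\qquad
t_j(x):=\sum_{g\in\cG_{F_m}}\psi_j(\rec_{\lambda_j}(gx))g^{-1}-s_jo_j(x).\]
Set $e_{jj}:=s_j$, and $e_{ji}:=\psi_i(\Fr_{\lambda_j})$ for $i\ne j$. Write $e_J$ for the matrix $(e_{ji})_{j,i\in J}$.

Let $\epsilon_j:=\sigma_j-1$. In the ring $R_{L_J}/(\epsilon_j^2:j\in J)$, the ideal generated by $\prod_{j\in J}\epsilon_j$ is free of rank one over $R$. We shall see that the image of $c_{L_J,\Sigma_J}(\bff)$ lies in this ideal. We can thus define $\kappa'_J(\bff)\in R$ by
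\[ c_{L_J,\Sigma_J}(\bff)\equiv\kappa'_J(\bff)\prod_{j\in J}\epsilon_j.\]
Up to sign, this is the result of applying Kolyvagin's operator $\prod_{j\in J}\sum_{i<p^n}i\sigma_j^i$ and descending to $F_m$. The \emph{Kolyvagin derivative} is
\begin{equation}\label{corrected}
\kappa_J(\bff):=\sum_{I\subset J}\det(-e_{J\setminus I})\,\kappa'_I(\bff).
\end{equation}

\begin{proposition}\label{formula}
The elements $\kappa'_J(\bff)$ are well defined. Suppose that $V_{F_m,\Sigma}=\ker a$, where $a$ has $r+\nu$ more columns than rows. Then there is a unit $u\in R^\times$ such that, for all $J$ and $\bff$,
\[ \kappa_J(\bff)=u\det(a;\rho_1^J,\dots,\rho_\nu^J,f_{1,F_m},\dots,f_{r,F_m}),\]
where $\rho_j^J:=t_j$ for $j\in J$ and $\rho_j^J:=o_j$ for $j\notin J$.
\end{proposition}

\subsection{The proof of Proposition \ref{formula}}

By Lemma \ref{linear}(ii) it suffices to treat one matrix $a$. Set $L:=L_{[\nu]}$ and $\Lambda:=\Lambda_L/p^n$. Let $\widetilde A$ be the reduction to $\Lambda$ of a matrix that represents $C_\Sigma$.

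\subsubsection{}
We first choose the rows of $\widetilde A$. The decomposition group $D_j$ of $\fl_j$ in $\Gal(L_\infty/K)$ is isomorphic to $\ZZ/p^n\times\ZZ_p$. It is generated by $\sigma_j$ and by the Frobenius lift $\varphi_j$ that is trivial on $M_{\fl_j}$. Let $Z_j\supset F_m$ be its fixed field and set $I_j:=(\epsilon_j,1-\varphi_j^{-1})\subset\Lambda$, so that $\Lambda/I_j=R_{Z_j}$. Choose a prime $w_j$ of $Z_j$ above $\lambda_j$.

The local invariants at the conjugates of $w_j$ give a map $\coker\widetilde A\to\Lambda/I_j$. These maps are jointly surjective, by Lemma \ref{complex}(ii) and because $S$ contains a finite place. Each $I_j$ lies in the Jacobson radical of $\Lambda$. After a change of basis we may therefore assume that these maps are induced by the last $\nu$ coordinates. The last $\nu$ rows $b_j$ of $\widetilde A$ then have entries in $I_j$, and we write
\[ b_j=\epsilon_jb_j'+(1-\varphi_j^{-1})b_j''.\]
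Let $a$ be the image over $R$ of the remaining rows. Since the $b_j$ vanish over $R$, we have $V_{F_m,\Sigma}=\ker a$, and $a$ has $r+\nu$ more columns than rows.

Consider the connecting map from $H^1$ to $H^2$ for the sequence of Galois modules obtained by tensoring $\Lambda_L^\#(1)$ with
\[ 0\to I_j/I_j^2\to\Lambda/I_j^2\to\Lambda/I_j\to0.\]
It is computed by lifting a vector and applying $\widetilde A$. Its composite with the local invariant at $\fl_j$ therefore sends $x\in V_{Z_j,\Sigma}$ to $b_j(x)\in I_j/I_j^2$.

Locally at $\fl_j$, the connecting map is the cup product with the homomorphism $D_j\to I_j/I_j^2$ that sends $\tau$ to $\tau^{-1}-1$. The invariant of the cup product of a Kummer class $x$ with a character is the value of the character on $\rec(x)$ \cite[Ch.~XIV, \S1]{Se}. After changing the sign of $b_j$ if necessary, we obtain
\[ b_j(x)=\sum_{g\in\cG_{Z_j}}(\rec_{w_j}(gx)-1)g^{-1}\quad\text{in }I_j/I_j^2.\]
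The module $I_j/I_j^2\simeq D_j\otimes R_{Z_j}$ is free over $R_{Z_j}$, with basis $\epsilon_j$ and $1-\varphi_j^{-1}\equiv\varphi_j-1$. Compare coefficients and restrict to $V_{F_m,\Sigma}$, as in the proof of Lemma \ref{complex}(iii). Since $\lambda_j$ splits completely in $Z_j$, we find that
\begin{equation}\label{rows}
b_j'\text{ induces }t_j+s_jo_j\quad\text{and}\quad b_j''\text{ induces }o_j\quad\text{on }V_{F_m,\Sigma}.
\end{equation}

\subsubsection{}
Now apply Definition \ref{detdef} to $L$ and $\Sigma$, and project the resulting identity to $\Lambda_{L_J}/p^n$. For $j\notin J$ the row $b_j$ becomes $(1-\Fr_{\fl_j}^{-1})b_j''$, and the same Euler factor occurs on the other side. It is not a zero divisor, because $\Fr_{\fl_j}$ generates an open subgroup isomorphic to $\ZZ_p$. We may therefore cancel it. Thus $c_{L_J,\Sigma_J}(\bff)$ is given by the same unit $u$ and the same determinant, with $b_j$ replaced by $b_j''$ for $j\notin J$.

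Pass to $R_{L_J}/(\epsilon_j^2:j\in J)$, and let $\mathfrak J$ be the ideal generated by the $\epsilon_j$. Then $\mathfrak J^{\#J+1}=0$. For $j\in J$ we have
\[ b_j\equiv\epsilon_j(b_j'-s_jb_j'')+\Big(\sum_{i\in J}e_{ji}\epsilon_i\Big)b_j''\pmod{\mathfrak J^2}.\]
So the determinant is a multiple of $\prod_{j\in J}\epsilon_j$, and $\kappa_J'(\bff)$ is defined. Write $z_J$ for the right hand side of the formula to be proved. Expanding the determinant and using \eqref{rows}, we get
\[ \kappa_J'(\bff)=\sum_{I\subset J}{\rm per}(e_{J\setminus I})\,z_I,\]
where ${\rm per}$ denotes the permanent. For every non-empty set $J'\subset[\nu]$ one has
\[ \sum_{I\subset J'}\det(-e_I)\,{\rm per}(e_{J'\setminus I})=0.\]
Indeed, the monomial attached to a permutation of $J'$ with $q$ cycles occurs with coefficient $(1-1)^q$. Substituting in \eqref{corrected} gives $\kappa_J(\bff)=z_J$. \qed

\section{The choice of auxiliary primes}\label{sec4}

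We keep the notation of \S\ref{setup}. Fix a $d\times(d+r)$ matrix $A$ over $R$ as in Lemma \ref{complex}(ii), so that
\[ \ker A=V_{F_m,S},\qquad\coker A=H^2(\cO_{F_m,S},\mu_{p^n}).\]
By adding an identity block we can make $d$ as large as we wish.

The image of $\cU_\ff$ in $R^{d+r}$ is generated by $r-1$ elements. It lies in the group of $\cG_{F_m}$-invariants, which is isomorphic to $(\ZZ/p^n)^{d+r}$. After a change of basis over $\ZZ/p^n$, we may therefore assume that
\begin{equation}\label{units}
\text{all coordinates of index at least $r$ vanish on }\cU_\ff.
\end{equation}

\subsection{Prescribing rows and columns}

\begin{proposition}\label{cheb}
Assume that $m\ge n$. Let $U$ be a $d\times\nu$ matrix whose columns represent elements of $\Cl(\cO_{F_m,S})/p^n$. Let $\tau_1,\dots,\tau_\nu$ be rows of length $d+r+\nu$ that vanish on the image of $\cU_\ff$ in $R^{d+r}\oplus0$. Then there are a Kolyvagin datum and an identification
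\[ V_{F_m,\Sigma}=\ker(A\mid U)\]
such that, for every $j$, the map $o_j$ is the $(d+r+j)$-th coordinate and $t_j$ is given by $\tau_j$.
\end{proposition}

\begin{proof}
Choose primes $\fq_1,\dots,\fq_\nu$ of $F_m$ in the classes given by $U$, lying above distinct completely split primes outside $S$. Lemma \ref{complex}(iv) identifies the corresponding subgroup $V$ of $F_m^\times/p^n$ with $\ker(A\mid U)$. We replace the $\fq_j$ by primes $\lambda_j$, one at a time. Suppose that this has been done for $i<j$, that the current group $V$ is identified with $\ker(A\mid U)$ compatibly with valuations, and that $t_i=\tau_i$ on $V$ for $i<j$.

Let $H/F_m$ be the maximal abelian extension of exponent dividing $p^n$ in the ray class field modulo $\fl_1\cdots\fl_{j-1}\cO_{F_m}$. Set $F':=F_m(\mu_{p^n})$. Since $m\ge n$, we have $F'=F_m(\mu_p)$. So $\Delta:=\Gal(F'/F_m)$ has order prime to $p$, and it is non-trivial by Hypothesis \ref{hypK}. It follows that
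\[ \Gal(HF'/F')=\Gal(H/F_m),\qquad\Gal(F'(V^{1/p^n})/F')=\Hom(V,\mu_{p^n}).\]
The group $\Delta$ acts trivially on the first group and by a non-trivial character on the second. The two extensions of $F'$ are thus linearly disjoint.

Fix a generator of $\mu_{p^n}$, so that $\Hom(V,\mu_{p^n})$ is identified with $V^*$. By Chebotarev's theorem there is a prime $\lambda_j$ of $F_m$ of degree one, lying above a new prime $\fl_j\notin S$, with the following properties. It splits in $F'$, it has the same Frobenius element as $\fq_j$ in $H$, and a prime of $F'$ above it has Frobenius element $\tau_j$ in $F'(V^{1/p^n})$.

As $\tau_j$ vanishes on $\cU_\ff$, the prime $\fl_j$ is a Kolyvagin prime. On local units, $\psi_j\circ\rec_{\lambda_j}$ is a unit multiple of the $p^n$-th power residue symbol. We can therefore choose $\sigma_j$ so that $t:=(\psi_j\circ\rec_{\lambda_j})_{F_m}$ is equal to $\tau_j$ on $V$.

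By class field theory there is $\xi\in F_m^\times$, congruent to $1$ at all primes above $\fl_1\cdots\fl_{j-1}$, whose divisor is congruent to $\lambda_j-\fq_j$ modulo $p^n$. In additive notation, the map
\[ x\mapsto x+(\ord_{\fq_j})_{F_m}(x)\cdot\xi\]
is an isomorphism from $V$ to the corresponding group with $\lambda_j$ in place of $\fq_j$. We use it to transport the identification with $\ker(A\mid U)$. It fixes $V_{F_m,S}$, and it preserves the maps $t_i$ for $i<j$ and the valuations at the other auxiliary primes. The $(d+r+j)$-th coordinate becomes $o_j$, and $t$ becomes $\tau_j+t(\xi)o_j$. Taking $s_j:=t(\xi)$ completes the induction.
\end{proof}

\subsection{Trivial zeros}

The next result shows how far the undivided derivatives are from generating the unit ideal. It is not used later.

\begin{proposition}\label{obstruction}
Every Kolyvagin derivative $\kappa_J(\bff)$ lies in $\Fitt^0_R(X_{F_m,S}/p^n)$. If $m\ge n$, then they generate this ideal as the datum and $\bff$ vary.
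\end{proposition}

\begin{proof}
Apply Proposition \ref{formula} with $a=(A\mid U)$ as in Lemma \ref{complex}(iv). Then $\kappa_J(\bff)$ lies in $\Fitt_R^0(\coker a)$, and $\coker a$ surjects onto $X_{F_m,S}/p^n$. This proves the first claim.

For the second, choose $U$ so that its columns generate $\Cl(\cO_{F_m,S})/p^n$. The ideal in question is then generated by the maximal minors of $(A\mid U)$. Such a minor omits $r+\nu$ columns, at least $\nu$ of which have index at least $r$. By \eqref{units}, we can take the coordinate rows of $\nu$ such columns as the $\tau_j$ in Proposition \ref{cheb}. Choose $\bff$ to induce the other $r$ omitted coordinates. Then $\kappa_{[\nu]}(\bff)$ is a unit multiple of the minor.
\end{proof}

In particular, suppose that $m=0$ and that $S$ contains at least two finite places, one of which splits completely in $F$. Then $X_{F,S}$ has a non-zero free quotient, and all Kolyvagin derivatives vanish.

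\section{Divided derivatives and higher Fitting ideals}\label{sec5}

\subsection{Statement of the result}\label{divsetup}

We now add the following assumption.

\begin{hypothesis}\label{hypF}
Every finite place of $F$ above $S$ has a unique extension to $F_\infty$.
\end{hypothesis}

\begin{remark}\label{harmless}
This does not restrict the fields to which our results apply. Let $E\in\Omega$ and $\ff$ be given, and let $S\supset S(E)$ contain the prime divisors of $\ff$. Finite places are finitely decomposed in cyclotomic $\ZZ_p$-extensions. So every sufficiently high layer $F$ of the cyclotomic tower of $E\cdot K(\ff)$ satisfies the conditions of \S\ref{setup} and Hypothesis \ref{hypF}. If $\ff=(1)$, one can take $S=S(E)$.
\end{remark}

Fix a topological generator $\gamma$ of $\Gal(F_\infty/F)$ and integers $k,\nu\ge0$, and assume that
\[ m\ge k+(\nu+1)n.\]
Set $\alpha:=\gamma-1$ and $\sN:=\sum_{g\in\Gal(F_m/F)}g$. In $R$ the element $\alpha$ is nilpotent, and each of the ideals $\alpha R$ and $\sN R$ is the annihilator of the other.

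\begin{definition}\label{principal}
A \emph{principal datum} of length $\nu$ is a Kolyvagin datum together with elements $\pi_1,\dots,\pi_\nu$ of $F^\times/p^n$ such that
\begin{itemize}
\item[(i)] outside $S$, the divisor of $\pi_j$ is congruent modulo $p^n$ to the prime of $F$ below $\lambda_j$;
\item[(ii)] $t_i(\pi_j)=0$ for all $i$ and $j$.
\end{itemize}
We write $\cH_\pi$ for the group of $f\in\cH$ that vanish on all conjugates of all the $\pi_j$.
\end{definition}

For $i\ne j$, condition (ii) says that $\pi_j$ is locally a $p^n$-th power at the primes above $\fl_i$. For $i=j$ it is not a condition on the primes: since $o_j(\pi_j)=\sN$, it just prescribes $s_j$ modulo $\alpha$ in terms of the residue symbols of the conjugates of $\pi_j$.

We show in Lemma \ref{normal} that $\kappa_J(\bff)\in\alpha^{\#J}R$ for every principal datum and every $\bff\in\cH_\pi^r$.

\begin{definition}\label{divided}
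For a principal datum and $\bff\in\cH_\pi^r$, the \emph{divided derivative} $\delta_J(\bff)$, of order $\#J$, is the image in $R_{F_k}$ of any $y\in R$ such that $\alpha^{\#J}y=\kappa_J(\bff)$.
\end{definition}

This does not depend on $y$. Indeed, an element of $R_{F_m}$ that is killed by $\alpha$ is a multiple of $\sN$, and so maps to zero in $R_{F_{m-n}}$. By induction, an element killed by $\alpha^\nu$ maps to zero in $R_{F_{m-\nu n}}$.

\begin{theorem}\label{fitting}
Let $E$ be an intermediate field of $F_k/K$. Then
\[ \Fitt^{r+\nu}_{R_E}\big(\Sel_S(E)/p^n\big)=\Fitt^{\nu}_{R_E}\big(H^2(\cO_{E,S},\mu_{p^n})\big)=\sum R_E\cdot\delta_{[\nu]}(\bff),\]
where the sum runs over all principal data of length $\nu$ and all $\bff\in\cH_\pi^r$.
\end{theorem}

The Fitting ideals of $\Sel_S(E)/p^n$ of index less than $r$ are zero, and those of $\Sel_S(E)$ over $\ZZ_p[\cG_E]$ are the inverse limits of their images modulo $p^n$. So, by Remark \ref{harmless}, the theorem gives all Fitting ideals for every $E\in\Omega$ and every $S\supset S(E)$. On the components considered in \cite[Th.~5.2(iii)]{BS}, the middle term is the Fitting ideal of $(\Cl_E/p^n)_\chi$.

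\subsection{The proof of Theorem \ref{fitting}}

Given a principal datum, we call an identification
\[ V_{F_m,\Sigma}=\ker(B\mid\alpha h)\]
\emph{adapted} if, for some $d$, the matrices $B$ and $h$ have sizes $d\times(d+r)$ and $d\times\nu$, each $o_j$ is the $(d+r+j)$-th coordinate, and each $\pi_j$ is $\sN$ times the $(d+r+j)$-th basis vector. In this case $V_{F_m,S}=\ker B$. So the transpose of $B$ presents $\Sel_S(F_m)/p^n$, by \eqref{dual} and Lemma \ref{linear}.

\begin{lemma}\label{normal}\
\begin{itemize}
\item[(i)] Every principal datum has an adapted identification.
\item[(ii)] In any adapted identification, each of the maps $t_j$, and each $f_{F_m}$ with $f\in\cH_\pi$, is given by a row of the form $(\rho\mid\alpha\rho')$.
\item[(iii)] Let $\hat t_j$ and $\hat f$ be any corresponding rows $(\rho\mid\rho')$, and let $\hat o_j$ be the $(d+r+j)$-th coordinate row. There is a unit $u$ such that, for all $J$ and all $\bff\in\cH_\pi^r$,
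\[ \kappa_J(\bff)=\alpha^{\#J}\,u\det\big((B\mid h);\hat\rho_1^J,\dots,\hat\rho_\nu^J,\hat f_1,\dots,\hat f_r\big),\]
where $\hat\rho^J_j:=\hat t_j$ for $j\in J$ and $\hat\rho_j^J:=\hat o_j$ for $j\notin J$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V_{F_m,\Sigma}=\ker a\subset R^{d+r+\nu}$, where $a$ has $d$ rows, and represent the $o_i$ by rows. The vector $\pi_j$ is killed by $\alpha$, so $\pi_j=\sN x_j$ for some vector $x_j$. A row vanishes on $\pi_j$ if and only if its value on $x_j$ lies in $\alpha R$.

Definition \ref{principal}(i) shows that the matrix $(o_i(x_j))$ is congruent to the identity modulo $\alpha$. Multiplying the tuple $(x_j)$ by its inverse does not change the vectors $\sN x_j$, and makes this matrix equal to the identity. Then $R^{d+r+\nu}$ is the direct sum of the modules $Rx_j$ and the common kernel of the $o_i$, which is free. In the resulting basis the identification is adapted, because the rows of $a$ vanish on the $\pi_j$. This proves (i). Claim (ii) holds because the maps in question also vanish on the $\pi_j$.

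For (iii), use Proposition \ref{formula}. Each row $o_j$ with $j\notin J$ is a coordinate row, so the other entries of column $d+r+j$ do not affect the determinant. For each $j\in J$ we take a factor $\alpha$ out of column $d+r+j$.
\end{proof}

\begin{lemma}\label{realize}
Let $A$ be as in \S\ref{sec4}. Let $h$ be any $d\times\nu$ matrix over $R$, and let $(v_j\mid w_j)$, for $j\in[\nu]$, be rows of length $(d+r)+\nu$ such that each $v_j$ vanishes on $\cU_\ff$. Then there is a principal datum with an adapted identification $V_{F_m,\Sigma}=\ker(A\mid\alpha h)$ in which one can take $\hat t_j=(v_j\mid w_j)$. Moreover, every row of length $d+r+\nu$ can be taken as $\hat f$ for some $f\in\cH_\pi$.
\end{lemma}

\begin{proof}
By Hypothesis \ref{hypF}, the element $\alpha$ annihilates $X_{F_m,S}$. By Lemma \ref{complex}(ii), the columns of $\alpha h$ therefore represent ideal classes. Apply Proposition \ref{cheb} with $U=\alpha h$ and $\tau_j=(v_j\mid\alpha w_j)$.

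Let $\pi_j$ be $\sN$ times the $(d+r+j)$-th basis vector. It lies in $\ker(A\mid\alpha h)$ and is fixed by $\gamma$, so it belongs to $V_{F,\Sigma}$. Its coordinates give Definition \ref{principal}(i), and condition (ii) holds because $\alpha\sN=0$. Finally, a row $(\rho\mid\alpha\rho')$ is induced by some $f\in\cH$. Since the row vanishes on the $\pi_j$, we have $f\in\cH_\pi$.
\end{proof}

We can now prove the theorem. By Lemmas \ref{linear} and \ref{complex}, both Fitting ideals in the statement are generated by the images in $R_E$ of the minors of $A$ of size $d-\nu$.

Consider a principal datum and the determinant in Lemma \ref{normal}(iii). Expand it along the rows of $(B\mid h)$. Each maximal minor of this matrix uses at most $\nu$ columns of $h$, and so is a linear combination of minors of $B$ that omit $\nu$ rows. The determinant thus lies in $\Fitt_R^{r+\nu}(\Sel_S(F_m)/p^n)$. By \eqref{descent}, the image of $\delta_{[\nu]}(\bff)$ lies in $\Fitt^{r+\nu}_{R_E}(\Sel_S(E)/p^n)$.

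Conversely, assume as we may that $d\ge\nu$, and fix a minor of $A$ of size $d-\nu$. Let the columns of $h$ be the basis vectors indexed by the $\nu$ omitted rows. Among the $r+\nu$ omitted columns choose $\nu$ of index at least $r$. Let the $v_j$ be their coordinate rows, and put $w_j=0$. By \eqref{units}, Lemma \ref{realize} applies. Let $\hat f_1,\dots,\hat f_r$ be the coordinate rows of the other omitted columns. The determinant in Lemma \ref{normal}(iii), for $J=[\nu]$, is then the given minor up to sign. So $\delta_{[\nu]}(\bff)$ is a unit multiple of its image. \qed

\subsection{Iwasawa modules and Tate twists}

\begin{corollary}\label{iwasawa}
Let $\Theta^\nu_{k,n}\subset R_{F_k}$ be the ideal generated by the elements $\delta_{[\nu]}(\bff)$, and set $\Theta^\nu:=\varprojlim_{k,n}\Theta^\nu_{k,n}\subset\Lambda_F$.
\begin{itemize}
\item[(i)] One has $\Fitt^\nu_{\Lambda_F}\big(\varprojlim_kH^2(\cO_{F_k,S},\ZZ_p(1))\big)=\Theta^\nu$.
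\item[(ii)] Suppose that $K$ is totally real and that $F$ contains $E$ and $K(\mu_p)^+$. For an even integer $j$, let ${\rm tw}_j:\Lambda_F\to\ZZ_p[\cG_E]$ send $g$ to $\chi_{\rm cyc}^j(g)\,g|_E$. Then
\[ \Fitt^\nu_{\ZZ_p[\cG_E]}\big(H^2(\cO_{E,S},\ZZ_p(1-j))\big)={\rm tw}_j(\Theta^\nu).\]
\end{itemize}
\end{corollary}

\begin{proof}
The module in (i) is $H^2(C_S)$ for $L=F$. Its Fitting ideals are closed, and Theorem \ref{fitting} gives their images in every $R_{F_k}$. For (ii), the base change of $C_S$ along the surjection ${\rm tw}_j$ is $\rgamma(\cO_{E,S},\ZZ_p(1-j))$, and both the top cohomology group and its Fitting ideals commute with base change.
\end{proof}

\section{A presentation of the Selmer group}\label{sec6}

\subsection{Statement of the result}

We keep the setting of \S\ref{divsetup}. Fix a principal datum of length $\nu$ and a tuple $\bff=(f_1,\dots,f_r)\in\cH_\pi^r$. For $f\in\cH_\pi$ define a vector $y(f)\in R_{F_k}^{r+\nu}$ by
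\begin{align*}
y_i(f)&:=\delta_{[\nu]}(f_1,\dots,f_{i-1},f,f_{i+1},\dots,f_r)&&(1\le i\le r),\\
y_{r+j}(f)&:=\delta_{[\nu]\setminus\{j\}}(f,f_2,\dots,f_r)&&(1\le j\le\nu).
\end{align*}
Let $g_j\in\cH$ extend the map $x\mapsto\ord_{\lambda_j}(\gamma x/x)$ on $F_m^\times$. It vanishes on $F^\times$, and so lies in $\cH_\pi$. We say that the datum and $\bff$ form a \emph{complete pair} if
\[ \delta_{[\nu]}(\bff),\quad y_1(g_1),\quad\dots,\quad y_1(g_\nu)\]
are all units. This condition involves only the divided derivatives.

\begin{theorem}\label{presentation}\
\begin{itemize}
\item[(i)] For every complete pair there is an isomorphism of $R_{F_k}$-modules
\[ \Sel_S(F_k)/p^n\xrightarrow{\ \sim\ }R_{F_k}^{r+\nu}\big/\langle y(g_1),\dots,y(g_\nu)\rangle\]
that sends the class of each $f\in\cH_\pi$ to the class of $y(f)$.
\item[(ii)] Complete pairs exist whenever $\cU_\ff\subset(K^\times)^{p^n}$ and $\nu$ exceeds the minimal number of generators of the $\ZZ_p[\cG_F]$-module $H^2(\cO_{F,S},\ZZ_p(1))$.
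\end{itemize}
\end{theorem}

The condition on $\ff$ can always be met. By Chevalley's theorem \cite{Ch}, every subgroup of finite index in $\cO_K^\times$ contains $\cU_\ff$ for some $\ff$, which can be chosen prime to any given integer.

\begin{corollary}\label{structure}
Let $E\in\Omega$, and let $S'\supset S_\infty$ be any finite set of places of $K$. For every $n$, the module $\Sel_{S'}(E)/p^n$ has a presentation matrix whose entries are images of divided derivatives of $c$. Consequently the divided derivatives determine the isomorphism classes of the $\ZZ_p[\cG_E]$-modules
\[ \Sel_{S'}(E),\qquad\ZZ_p\otimes\Cl(\cO_{E,S'}),\qquad\ZZ_p\otimes\cO_{E,S'}^\times.\]
\end{corollary}

\begin{proof}
Choose $\ff$ as in Theorem \ref{presentation}(ii), then $S\supset S'$ and $F\supset E$ as in Remark \ref{harmless}, and then a complete pair with $k=0$.

For each place $w$ of $E$ above $S\setminus S'$, extend $\ord_w$ to an element of $\cH$. Subtracting extensions of suitable multiples of the valuations of $F$ above the $\fl_j$ gives an element $f_w\in\cH_\pi$ that agrees with $\ord_w$ on $V_{E,S}$. The group $V_{E,S'}$ is the common kernel of these maps on $V_{E,S}$. So \eqref{dual}, \eqref{descent} and Theorem \ref{presentation}(i) give
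\[ \Sel_{S'}(E)/p^n\simeq R_E^{r+\nu}\big/\langle y(g_j),\,y(f_w)\rangle_{j,w}.\]

Two finitely generated $\ZZ_p[\cG_E]$-modules that are isomorphic modulo every $p^n$ are isomorphic, since an inverse limit of non-empty finite sets is non-empty. Thus $\Sel_{S'}(E)$ is determined. By \eqref{selseq}, the other two modules are the duals of its torsion submodule and of its torsion-free quotient.
\end{proof}

\subsection{The proof of Theorem \ref{presentation}}

For (i), choose an adapted identification and reduce all rows to $R_{F_k}$. Since $(g_j)_{F_m}=\alpha o_j$, we can take $\hat g_j=\hat o_j$. Let $Q$ be the quotient of the module of rows of length $d+r+\nu$ by the rows of $(B\mid h)$. Then $Q/\langle\hat o_1,\dots,\hat o_\nu\rangle$ is the cokernel of the transpose of $B$. By \eqref{descent} we obtain
\[ Q/\langle\hat o_1,\dots,\hat o_\nu\rangle=\Sel_S(F_k)/p^n,\]
and here $\hat f$ corresponds to the class of $f$.

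By Lemma \ref{normal}(iii), each coordinate of $y(f)$ is a determinant that is linear in $\hat f$. These determinants define a linear map $Y:Q\to R_{F_k}^{r+\nu}$ with $Y(\hat f)=y(f)$. It remains to show that $Y$ is bijective.

Since $\delta_{[\nu]}(\bff)$ is a unit, the rows $\hat f_1,\dots,\hat f_r,\hat t_1,\dots,\hat t_\nu$ form a basis of $Q$. Among the first $r$ coordinates of $Y(\hat f_i)$, the $i$-th is $\delta_{[\nu]}(\bff)$ and the others vanish. Every coordinate of $Y(\hat t_j)$ except the $(r+j)$-th is a determinant with a repeated row. Interchanging the rows $\hat o_j$ and $\hat t_j$ shows that the $(r+j)$-th coordinate is $-y_1(g_j)$. The matrix of $Y$ is therefore triangular with units on the diagonal. This proves (i).

For (ii), let $A$ be as in \S\ref{sec4}. By Nakayama's lemma, $\coker A$ is generated by $\nu-1$ elements. Let the first $\nu-1$ columns of $h$ lift such generators, and choose the last so that the columns have sum zero. Then $(A\mid h)$ is surjective, so its kernel is free of rank $r+\nu$. This kernel contains the vector $x$ whose first $d+r$ coordinates are $0$ and whose last $\nu$ coordinates are $1$.

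As $x$ has a coordinate equal to $1$, it is the first member of a basis of the kernel. Choose rows $\hat f_1,\dots,\hat f_r,\hat t_1,\dots,\hat t_\nu$ that restrict to the dual basis, in this order. Then
\[ \det\big((A\mid h);\hat t_1,\dots,\hat t_\nu,\hat f_1,\dots,\hat f_r\big)\]
is a unit. Since $\hat o_j(x)=1$, the restriction of $\hat o_j-\hat f_1$ to the kernel is a linear combination of the members of the dual basis other than $\hat f_1$. So the determinant is unchanged when $\hat f_1$ is replaced by $\hat o_j$.

By assumption $\cU_\ff$ has trivial image in $V_{F_m,S}$. Lemma \ref{realize} therefore provides a principal datum and a tuple $\bff$ that give these rows. By Lemma \ref{normal}(iii), they form a complete pair. \qed

\begin{remark}\label{finer}
Corollary \ref{structure} does not follow from Theorem \ref{fitting}. Let $G=\langle g\rangle$ have order $p$, and let $\mathfrak m=(p,g-1)\subset\ZZ_p[G]$. The module $(\ZZ_p[G]/\mathfrak m)^2$ and the cokernel of
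\[ \begin{pmatrix}p&g-1&0\\0&p&g-1\end{pmatrix}\]
both have Fitting ideals $\mathfrak m^2,\mathfrak m,(1),(1),\dots$. They are not isomorphic, since the first needs four relations.
\end{remark}

\begin{thebibliography}{99}

\bibitem{At} M.~Atsuta, \emph{On zeta elements and functional equations for Tate motives over totally real fields}, arXiv:2601.14668.

\bibitem{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v r-Selmer complexes}, preprint, 2025.

\bibitem{BKS} D.~Burns, M.~Kurihara and T.~Sano, \emph{On zeta elements for $\GG_m$}, Doc. Math. \textbf{21} (2016), 555--626.

\bibitem{BSS} D.~Burns, R.~Sakamoto and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, IV: the multiplicative group}, arXiv:1903.09509.

\bibitem{BS0} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021); arXiv:1612.06187.

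\bibitem{BS} D.~Burns and T.~Sano, \emph{On functional equations of Euler systems}, arXiv:2003.02153.

\bibitem{Ch} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem{FIMR} J.~Friedlander, H.~Iwaniec, B.~Mazur and K.~Rubin, \emph{The spin of prime ideals}, Invent. Math. \textbf{193} (2013), 697--749.

\bibitem{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006), 1--85.

\bibitem{Ko} V.~A.~Kolyvagin, \emph{Euler systems}, in: The Grothendieck Festschrift II, Birkh\"auser, 1990, 435--483.

\bibitem{Ku} M.~Kurihara, \emph{Refined Iwasawa theory and Kolyvagin systems of Gauss sum type}, Proc. London Math. Soc. \textbf{104} (2012), 728--769.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

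\bibitem{Oh} T.~Ohshita, \emph{On higher Fitting ideals of Iwasawa modules of ideal class groups over real abelian fields}, J. Number Theory \textbf{135} (2014), 67--138.

\bibitem{Sa} R.~Sakamoto, \emph{A higher rank Euler system for the multiplicative group over a totally real field}, arXiv:2002.04871.

\bibitem{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. \textbf{67}, Springer, 1979.

\bibitem{So} D.~Solomon, \emph{On a construction of $p$-units in abelian fields}, Invent. Math. \textbf{109} (1992), 329--350.

\end{thebibliography}

\end{document}
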